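\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}
\def\cm{\mathfrak{m}}\def\cp{\mathfrak{p}}\def\cg{\mathfrak{g}}
\def\cO{\mathcal{O}}\def\cG{\mathcal{G}}\def\cZ{\mathcal{Z}}\def\cS{\mathcal{S}}\def\cC{\mathcal{C}}
\def\smin{\setminus}\def\di{\partial}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

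\title[Finite determinacy of arbitrary singularities]{Finite determinacy of arbitrary singularities.\\ Analytic germs, matrices and modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Classical finite determinacy requires an isolated singularity. We show that this restriction disappears once the jets are recorded along the whole singular locus. For every germ $X$ of a complex space, possibly non-reduced and with any singular locus, there is an integer $N$ with the following property. If a germ $Y$ is homeomorphic to $X$, and corresponding points have isomorphic $N$-th infinitesimal neighbourhoods, then $Y$ is biholomorphic to $X$. The same holds for functions and matrices, under any linear algebraic group combined with coordinate changes.

For $R$-linear actions over a local ring of equal characteristic zero we obtain a sharper statement. Every matrix is determined by finite jets at the maximal ideal and at the associated primes of its tangent module $T^1$. In particular, every finitely generated module is determined by finitely many modules of finite length.
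\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
Let a linear algebraic group $G$, with Lie algebra $\cg$, act linearly on a finite dimensional vector space $V$. We study $V$-valued germs in two settings.

In the \emph{analytic setting} the base field is $\C$, the ring is $\cO=\C\{x_1,\dots,x_n\}$, and the germs are the elements of $F=V\otimes\cO$. Two germs are equivalent, $g\sim f$, if $g=u\cdot(f\circ\varphi)$ for a holomorphic $u:(\C^n,0)\to G$ and an automorphism $\varphi$ of $(\C^n,0)$.

In the \emph{$R$-linear setting} $(R,\cm)$ is a Noetherian local ring over a base field of characteristic zero. The group $G(R)$ acts on $V(R)=V\otimes R$, and there are no coordinate changes.

\begin{Example}\label{Ex.Groups}
\begin{enumerate}[i.]
\item The trivial group gives the right equivalence of functions and maps.
\item The group $GL_q$, acting on $\C^q$, gives the contact equivalence. Its orbits correspond to germs of complex spaces.
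\item The group $G_{lr}=GL_m\times GL_n$ acts on $m\times n$ matrices. Its orbits correspond to the modules $\coker(A)$.
\item The congruence, $A\to UAU^t$, classifies (skew-)symmetric forms. The conjugation, $A\to UAU^{-1}$, classifies endomorphisms.
\end{enumerate}
\end{Example}

\subsection{The tangent module}
To $f\in F$ one associates the modules
\[
T=T(f)=(\cg\otimes\cO)\cdot f+\sum_i\cO\cdot\di_if\subseteq F,\qquad T^1(f)=F/T.
\]
They are stalks of coherent sheaves. We put $\Sing(f)=\Supp T^1(f)\cup\{0\}$. For the right equivalence of functions this is the critical locus, together with the origin. In the $R$-linear setting $T=(\cg\otimes R)\cdot A$ and $T^1(A)=V(R)/T$.

\subsection{Finite determinacy and its limits}
A germ is finitely determined if some finite jet at the origin fixes its equivalence class. This happens exactly when $T^1$ has finite length, see \cite{Mather}, \cite{Tougeron}, \cite{BK1}.

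Belitskii and Kerner \cite{BK} bounded the annihilator of $T^1$ for the standard actions on matrices, and their results show how rarely this condition holds. If $\dim R>n-m+1\ge1$, no $m\times n$ matrix with entries in $\cm$ is finitely $G_{lr}$-determined. If $\dim R>0$, no matrix is finitely determined under conjugation. They suggest two remedies \cite[\S2.9.2]{BK}. One is to allow coordinate changes, which still leaves out every germ with $\dim\Sing(f)>0$. The other is to allow only the deformations that preserve some invariants, such as the determinantal ideals or the characteristic polynomial.

This raises the question of what data of finite order determine an \emph{arbitrary} germ. Such data cannot sit at the origin alone. Nor is it enough to add the topological type, because the analytic type can have functional moduli along the singular locus (Example \ref{Ex.Whitney}). Our answer is that nothing more is needed than the following:

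\smallskip
\emph{Every germ is determined by the orbits of its jets of one fixed order at the points of its singular locus, together with the topological arrangement of these points.}

\subsection{Contents of the paper}
The results are stated in \S\ref{Sec.Results}, and compared with earlier work in \S\ref{Sec.Known}. In \S\ref{Sec.Background} we recall the facts that we use and prove five lemmas. The proofs of the theorems, with examples, are in \S\ref{Sec.Proofs}.

\section{The main results}\label{Sec.Results}

\subsection{Notations and conventions}
The space of $k$-jets is $V_k=V\otimes\cO/\cm^{k+1}$. The algebraic group $\cG_k=G(\cO/\cm^{k+1})\rtimes\Aut(\cO/\cm^{k+1})$ acts on it linearly. Every element of $\cG_k$ lifts to a holomorphic pair $(u,\varphi)$. We write $j^kf(x)\in V_k$ for the $k$-jet of $y\mapsto f(x+y)$. The ideal of an analytic set germ $Z$ is $I_Z$.

Statements about germs refer to sufficiently small representatives. In an estimate $O(\cdots)$ the constant, and the neighbourhood of the origin on which the estimate holds, may depend on everything except the point $x$.

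\subsection{The actions with coordinate changes}
\begin{Definition}
A germ $g\in F$ is \emph{$N$-matched} to $f$ if there is a continuous injective germ $h:(\Sing(f),0)\to(\C^n,0)$ such that
\[
j^Ng(h(x))\in\cG_N\cdot j^Nf(x)\qquad\text{for all }x\in\Sing(f).
\]
\end{Definition}
The elements of $\cG_N$ that appear here need not depend continuously on $x$, and no bound is imposed on them or on $h$. The condition depends only on the equivalence class of $g$. In particular it holds for all $N$ when $g\sim f$.

\begin{Theorem}\label{Thm.Main}
For every $G$, $V$ and $f\in F$ there is an integer $N$ such that any germ $N$-matched to $f$ is equivalent to $f$.
\end{Theorem}

For $\Sing(f)=\{0\}$ this is the classical finite determinacy theorem. Neither the continuity nor the injectivity of $h$ can be dropped, see Example \ref{Ex.h}.

\subsection{Germs of complex spaces and of functions}
For the contact equivalence the statement becomes intrinsic.

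\begin{Theorem}\label{Thm.Spaces}
For every germ of a complex space $(X,0)$ there is an integer $N$ with the following property. Let $(Y,0)$ be a germ of a complex space. Let $h:(X,0)\to(Y,0)$ be a homeomorphism, or just a continuous injection, such that
\[
\cO_{X,x}/\cm_x^{N+1}\cong\cO_{Y,h(x)}/\cm_{h(x)}^{N+1}\quad\text{as $\C$-algebras, for all }x\in X.
\]
Then $(X,0)$ and $(Y,0)$ are biholomorphic.
\end{Theorem}

Here are two further cases of Theorem \ref{Thm.Main}.

\begin{Corollary}\label{Cor.Analytic}
\begin{enumerate}
\item Suppose the critical locus of $f\in\cm\subset\cO$ is a curve, and the transversal type along each branch is simple ($A$, $D$ or $E$). Then there is $N$ with the following property. If $j^Ng(0)=j^Nf(0)$, and the critical locus of $g$ is a curve whose branches have the same list of transversal types, then $g$ is right equivalent to $f$.
\item For every holomorphic germ $A$ of a square matrix there is $N$ with the following property. If $B$ is holomorphic, and $j^NB(x)$ is conjugate to $j^NA(x)$ over $\cO/\cm^{N+1}$ for each $x$ near $0$, then $B$ is holomorphically conjugate to $A$.
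\end{enumerate}
\end{Corollary}

\subsection{The $R$-linear actions}
Without coordinate changes no map $h$ is needed, and finitely many points of $\operatorname{Spec}R$ suffice. For the congruence, and for general $G$, we assume that $R$ is excellent and Henselian. For $G_{lr}$ and for the conjugation $R$ is any Noetherian local ring containing $\Q$.

\begin{Theorem}\label{Thm.Linear}
For every $A\in V(R)$ there is an integer $N$ such that $A'\in G(R)\cdot A$ whenever
\begin{enumerate}[i.]
\item $A'$ is equivalent to $A$ over $R/\cm^N$, and
\item for each $\cp\in\Ass T^1(A)$, $\cp\ne\cm$, the element $A'$ is equivalent to $A$ over $R_\cp/\cp^NR_\cp$, or over a finite \'etale extension of this ring.
\end{enumerate}
\end{Theorem}

Condition ii is empty exactly when $T^1(A)$ has finite length.

\begin{Corollary}\label{Cor.Modules}
Let $M$ be a finitely generated module over a Noetherian local ring $R\supset\Q$. There is $N$ such that a finitely generated module $M'$ is isomorphic to $M$ as soon as
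\[
M'_\cp/\cp^NM'_\cp\cong M_\cp/\cp^NM_\cp\qquad\text{for all }\ \cp\in\{\cm\}\cup\Ass M\cup\Ass\Ext^1_R(M,M).
\]
\end{Corollary}

Now we return to the second remedy of \cite{BK}. We call $A$ \emph{finitely determined within} a set $\Sigma$ if, for some $N$, every $A'\in\Sigma$ with $A'\equiv A\bmod\cm^N$ is equivalent to $A$.

\begin{Corollary}\label{Cor.Admissible}
\begin{enumerate}
\item Every $A$ is finitely determined within the set of elements that are equivalent to $A$ over $R_\cp$ for all $\cp\neq\cm$.
\item Let $R$ be normal of dimension two. Under $G_{lr}$, every matrix is finitely determined within the set of matrices with the same determinantal ideals. The same holds for symmetric and for skew-symmetric matrices under congruence.
\item Suppose a square matrix has a cyclic vector over the residue field of each $\cp\ne\cm$. Then, under conjugation, it is finitely determined within the set of matrices with the same characteristic polynomial.
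\end{enumerate}
\end{Corollary}
Part 2 fails in dimension three, see Example \ref{Ex.Dim3}.

\subsection{Remarks}
\subsubsection{}
The point of all these statements is that $N$ depends only on the given object. If $N$ is allowed to depend on both objects, the jets at the origin suffice, by strong Artin approximation. For a non-isolated singularity such an order is unbounded as the second object varies.

\subsubsection{}
The proof of Theorem \ref{Thm.Main} uses Noetherian induction and gives no explicit bound on $N$. We do not treat real or $C^\infty$ germs, positive characteristic, or the left-right equivalence of maps.

\subsection{Relation to the known results}\label{Sec.Known}
\subsubsection{Isolated singularities}
Their determinacy goes back to \cite{Samuel}, \cite{Hironaka}, \cite{Mather}, \cite{Tougeron}, \cite{Artin69}. For general group actions see \cite{BK1}, \cite{BGK}, and for recent work in positive characteristic see \cite{Svoray}.

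\subsubsection{Non-isolated singularities}
The analytic determinacy theorems known to us are relative. They assume that, in one common system of coordinates, the two germs differ by an element of a prescribed ideal that vanishes on the singular locus. See \cite{Siersma}, \cite{Pellikaan}, \cite{CS93}, \cite{CS97}, \cite{BK}, \cite{BGK}. Topological determinacy within an ideal is studied in \cite{Bobadilla}. Theorem \ref{Thm.Main} starts from unrelated isomorphisms at separate points. Most of its proof consists in producing such common coordinates.

Ephraim \cite{Ephraim} and Hauser and M\"uller \cite{HM} prove that an analytic family is trivial along the locus where the isomorphism type is constant. Here no family joining $f$ to $g$ is given, and the type may vary along $\Sing(f)$. Comparing two objects through the sets of orbits of their jets is Cartan's method of equivalence, which applies at points of constant rank \cite{Olver}. Theorem \ref{Thm.Main} can be read as a version of it at singular points.

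\subsubsection{Modules and matrices}
Maranda's theorem \cite{Maranda} concerns lattices over a discrete valuation ring. Guralnick \cite{Guralnick} proved that two modules over a Noetherian local ring are isomorphic if they are isomorphic modulo a sufficiently high power of $\cm$. That power depends on both modules. Criteria for the holomorphic similarity of matrices are due to Wasow \cite{Wasow} and Leiterer \cite{Leiterer}. They require a constant rank condition, or a similarity that is already continuous or smooth.

\subsubsection{Borrowed ideas}
Lemma \ref{Lem.Iteration} is a form of the Newton iteration of \cite{Tougeron}. Lemma \ref{Lem.Stratum} uses the Jacobian extensions of \cite{Boardman}. In Lemma \ref{Lem.Division} a submodule is described by differential conditions along its support, as in the Ehrenpreis--Palamodov theory of Noetherian operators. The linear prototype of our theorems is the Nullstellensatz with nilpotents of \cite{EH}.

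\section{Background and Preparations}\label{Sec.Background}

\subsection{The standard facts}\label{Sec.Facts}
For an ideal $I=(\iota_1,\dots,\iota_s)\subseteq\cm\subset\cO$ put $\rho=\sum|\iota_j|$. This function is Lipschitz, and it vanishes at $0$. If $w\in I^\nu F$, then the derivatives of $w$ of order $\le k$ lie in $I^{\nu-k}F$, so they are $O(\rho^{\nu-k})$. Besides the Artin--Rees lemma we use the following facts.

\begin{enumerate}[(F1)]
\item A formal solution of a system of analytic equations can be approximated to any order by a convergent one \cite{Artin68}. The same holds for polynomial equations over an excellent Henselian local ring \cite{Popescu}.
\item If $Z$ is the zero set of a holomorphic map germ $\Phi$, then $\dist(y,Z)^a=O(|\Phi(y)|)$ for some $a$ \cite{Lojasiewicz}.
\item Let $W$ be a reduced analytic germ. There is a constant $c=c(W,I)$ such that $\phi\in\cO_W$ and $|\phi|=O(\rho^\mu)$, with $\mu\ge c$, imply $\phi\in I^{\mu-c}\cO_W$. Indeed, the estimate means that $\phi$ is integral over $I^\mu\cO_W$ \cite{LJT}, and Rees's theorem \cite[Theorem 9.1.2]{HS} applies.
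\item If $W$ is irreducible and $I\cO_W\ne0$, there is a proper modification $\widetilde W\to W$ with $\widetilde W$ smooth, on which $I$ is locally generated by a monomial \cite{BM}.
\item \emph{Definable} means globally subanalytic, that is, definable in $\R_{an}$. We use the dimension theory of such sets, their decomposition into finitely many $C^2$ cells, and the inequality $\dim(\overline E\smin E)<\dim E$. We also use the uniform bound on growth: for a definable function $\psi(s,r)$ there is $c$ such that, for each $s$, one has $|\psi(s,r)|\le r^{-c}$ for all sufficiently small $r>0$. See \cite[\S4]{DM}.
\item Over a local ring, two surjections from a finite free module onto the same module differ by an automorphism of the free module. A surjection between isomorphic Noetherian rings, or modules, is bijective.
\end{enumerate}

\subsection{From the tangent module to the orbit}
Fix $f\in F$ and ideals $I\subseteq\cm$ and $J$. By Artin--Rees in $F/JF$ there is $c$ such that
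\begin{equation}\label{Eq.AR}
T\cap(I^\nu F+JF)\subseteq I^{\nu-c}T+JF\qquad\text{for all }\nu\ge c.
\end{equation}

\begin{Lemma}\label{Lem.Iteration}
Let $\cC\subseteq F$ be a union of equivalence classes and let $\nu_0\ge c+2$. Suppose that for all $g\in\cC$ and all $\nu\ge\nu_0+c$
\begin{equation}\label{Eq.Step}
g-f\in I^{\nu_0}F\cap(I^\nu F+JF)\quad\Longrightarrow\quad g-f\in T+JF+I^{\nu+1}F.
\end{equation}
Then every $g\in\cC$ with $g-f\in I^{\nu_0+c}F$ is equivalent to an element of $f+JF$. The same holds in the $R$-linear setting when $R$ is complete.
\end{Lemma}
\begin{proof}
For $\xi=(\eta,v)\in(\cg\otimes\cO)\oplus\cO^n$ write $\xi f=\eta\cdot f+\sum v_i\di_if$. Suppose $g$ satisfies the premise of \eqref{Eq.Step} for some $\nu\ge\nu_0+c$. By \eqref{Eq.Step} and \eqref{Eq.AR} there is $\xi$, with entries in $I^{\nu-c}$, such that $g-f-\xi f\in JF+I^{\nu+1}F$.

Put $g'(x)=\exp(-\eta(x))\cdot g(x-v(x))$. As $v\in\cm^2\cO^n$, we have $g'\sim g$. Modulo $I^{2(\nu-c)}F\subseteq I^{\nu+1}F$,
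\[
g'-f\equiv(g-f-\xi f)-\xi(g-f).
\]
The last term lies in $I^{\nu-c+\nu_0-1}F\subseteq I^{\nu+1}F$. Also $g'-g\in I^{\nu-c}F\subseteq I^{\nu_0}F$. So $g'$ satisfies the premise of \eqref{Eq.Step} for $\nu+1$.

Start from $\nu=\nu_0+c$ and iterate. The composed transformations converge $\cm$-adically. This gives a formal solution of
\[
\exp(\eta)\cdot g(x+v)-f=\sum a_iw_i,
\]
where the $a_i$ generate $J$, and $\eta\equiv0\bmod\cm$, $v\equiv0\bmod\cm^2$ and the $w_i$ are the unknowns. By (F1) there is a convergent solution. In the $R$-linear setting one omits $v$, and no approximation is needed.
\end{proof}

\subsection{Canonical sets and their open strata}\label{Sec.Canonical}
For $z\in V_{k+1}$ let $T^k(z)\subseteq V_k$ be the image of $T(g)$, where $g$ is any germ with jet $z$. This subspace is spanned by finitely many vectors that depend linearly on $z$. If $g=u\cdot(f\circ\varphi)$, then $T(g)=u\cdot\varphi^*T(f)$, so $z\mapsto T^k(z)$ is equivariant. We write $T^k_x=T^k(j^{k+1}f(x))$. This is the image of the stalk $T_x$ in the $k$-jets at $x$.

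A germ $Z$ is called \emph{canonical} if
\[
Z=\{x\mid j^Kf(x)\in\cZ\}\cup\{0\}
\]
for some $K$ and some $\cG_K$-invariant closed algebraic subset $\cZ\subseteq V_K$. The germ $\Sing(f)$ is canonical, since $x\in\Supp T^1(f)$ if and only if $T^0_x\ne V$.

Given $\cZ$, choose generators $P=(P_1,\dots,P_q)$ of its ideal that form a basis of an invariant subspace, and put $\Phi_g=P\circ j^Kg$. If $g=u\cdot(f\circ\varphi)$, then $j^Kg(x)=\gamma(x)\cdot j^Kf(\varphi(x))$ with $\gamma(x)\in\cG_K$ holomorphic in $x$. Hence the ideals $(\Phi_g)$ and $\varphi^*(\Phi_f)$ coincide. It follows that
\[
e(j^{K+1}g(x)):=n-\rank d\Phi_g(x)
\]
is an invariant function on the set of $(K+1)$-jets that lie over $\cZ$. It is upper semicontinuous in the Zariski topology. The germs $\Phi_g$ do not change when $\cZ$ and $P$ are pulled back to $V_k$, $k\ge K$.

\begin{Lemma}\label{Lem.Stratum}
Let $Z\ne\{0\}$ be canonical. For every sufficiently large $k$ there are invariant closed algebraic sets $\cZ\subseteq V_k$ and $\cZ_1\subseteq V_{k+1}$ such that
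\[
Z=\{j^kf\in\cZ\},\qquad Z_1:=\{j^{k+1}f\in\cZ_1\}\cup\{0\}\subsetneq Z,
\]
and $S=Z\smin Z_1$ has the following properties.
\begin{enumerate}[(a)]
\item $S$ is a manifold of pure dimension $d$, and $d\Phi_f$ has rank $n-d$ on $S$.
\item The dimension of $T^k_x$ is constant on $S$.
\item If $w\in F$ and $j^kw(x)\in T^k_x$ on a dense subset of $S$, then the class of $w$ in $F/(T+I_Z^{k+1}F)$ is annihilated by a power of $I_{Z_1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
As $Z\neq\{0\}$, any $\cZ$ that defines $Z$ satisfies $Z=\{j^Kf\in\cZ\}$. Among all such pairs $(K,\cZ)$ choose one for which the ideal $(\Phi_f)\subset\cO$ is maximal. Let $d$ be the least value of $e$ attained on $Z\smin\{0\}$ arbitrarily close to $0$. Then $e\ge d$ on $Z$.

The $(K+1)$-jets over $\cZ$ with $e\ge d$ form an invariant closed set that also defines $Z$. By maximality, the minors of $d\Phi_f$ of size $n-d+1$ belong to $(\Phi_f)$.

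Let $x\in Z$ be a point with $e=d$. Take coordinates $(t,y)$ centred at $x$, in which $y_1,\dots,y_{n-d}$ are among the components of $\Phi_f$. The condition on the minors says that the image of $(\Phi_f)$ in $\C\{t\}$ is stable under all $\di/\di t_i$. This image is a proper ideal, so it is zero. Thus $Z=\{y=0\}$ near $x$.

Now fix $k\ge K$, pull $\cZ$ back to $V_k$, and define two functions on $V_{k+1}$:
\[
\delta(z)=\codim T^k(z),\qquad
\lambda(z)=\min_{\ell_1,\dots,\ell_d\in\cm}\codim\Big(T^k(z)+\sum\ell_iV_k\Big).
\]
Both are invariant and upper semicontinuous. Let $(d,\delta_0,\lambda_0)$ be the lexicographically least value of $(e,\delta,\lambda)$ attained on $Z\smin\{0\}$ arbitrarily close to $0$. Let $\cZ_1$ consist of the jets over $\cZ$ with $e>d$, or $\delta>\delta_0$, or $\lambda>\lambda_0$. Then $S$ is the subset of $Z\smin\{0\}$ on which $(e,\delta,\lambda)=(d,\delta_0,\lambda_0)$. It accumulates at $0$, and (a) and (b) hold.

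To prove (c), fix $x\in S$. A generic tuple $t=(\ell_1,\dots,\ell_d)$ at $x$ realizes the minimum $\lambda_0$ and restricts to coordinates on $S$. Through $t$, the sheaf $Q=F/(T+I_Z^{k+1}F)$ becomes a coherent $\cO_S$-module near $x$. Its fibre at $y\in S$ is
\[
V_k\big/\big(T^k_y+(t-t(y))V_k\big).
\]
The dimension of this fibre is at least $\lambda_0$, equals $\lambda_0$ at $x$, and is upper semicontinuous. So it is constant, and $Q$ is locally free over $\cO_S$ near $x$. The class of $w$ vanishes in a dense set of fibres, hence it vanishes near $x$. As $Q=0$ outside $Z$, this class is supported on $Z_1$.
\end{proof}

For the rest of \S\ref{Sec.Background} we fix the data of this lemma. We put $I=I_{Z_1}$ and $\Phi=\Phi_f$, and $\rho$ is the function associated with $I$. Let $W_1,\dots,W_m$ be the irreducible components of $Z$ that are not contained in $Z_1$. The sets $S_i=W_i\smin Z_1$ form a partition of $S$ into open and closed subsets. Each $S_i$ is connected in arbitrarily small neighbourhoods of $0$.

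\subsection{Persistence of the stratum}
A small perturbation of the equations $\Phi$ may destroy some components of $S$. The next lemma shows that a continuous injection prevents this. It is the only place where the continuity of $h$ is essential.

\begin{Lemma}\label{Lem.Persistence}
There are integers $a\ge2$ and $\nu_*$ with the following property. Let $\Phi'\equiv\Phi\bmod I^{\nu_*}$. Let $h:(Z,0)\to(\C^n,0)$ be continuous and injective, with
\[
h(Z_1)\subseteq Z_1,\qquad h(S)\subseteq\{\Phi'=0\}\smin Z_1.
\]
Then for every $x\in S$ near $0$ there is $x'\in h(S)$ with $|x'-x|=O(\rho(x)^{-a}|\Phi'(x)|)$.
\end{Lemma}
\begin{proof}
By (a) and the Nullstellensatz, a power of $I$ lies in the ideal generated by $\Phi$ and the $(n-d)$-minors of $d\Phi$. Choose $a\ge2$ so that $I^a$ lies in this ideal and (F2) holds. Put $\nu_*=a(a+2)$.

\emph{Step 1. Local graphs.} Let $x\in S$. Let $\tau_x$ be the tangent space of $S$ at $x$, put $r=r(x)=\rho(x)^{a+1}$, and define the cylinder
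\[
C_x=\{x+u+v\mid u\in\tau_x,\ v\in\tau_x^\perp,\ |u|<r,\ |v|<r\}.
\]
On $C_x$ we have $\rho=(1+o(1))\rho(x)$ as $x\to0$. In particular $C_x\cap Z_1=\emptyset$.

Some $(n-d)$-minor of $d\Phi(x)$ has modulus at least $const\cdot\rho(x)^a$. Let $\Phi_x$ and $\Phi'_x$ consist of the corresponding $n-d$ components of $\Phi$ and $\Phi'$. The differential $d\Phi_x(x)$ vanishes on $\tau_x$. Its restriction $L$ to $\tau_x^\perp$ is invertible, with $\|L^{-1}\|=O(\rho^{-a})$. Write $L^{-1}\Phi'_x(x+u+v)=v+E(u,v)$. Then on $C_x$
\[
|E(0,0)|=O(\rho^{-a}|\Phi'(x)|)=o(r),\qquad
\|dE\|=O\big(\rho^{-a}(r+\rho^{\nu_*-1})\big)=o(1).
\]
By the contraction principle, $\Gamma_x=\{\Phi'_x=0\}\cap C_x$ is the graph of a holomorphic map $v=\psi(u)$ over the ball $|u|<r$, and $|\psi(0)|\le2|E(0,0)|$. So $\Gamma_x$ is a connected manifold of dimension $d$ that contains $\{\Phi'=0\}\cap C_x$. Put $x'=x+\psi(0)\in\Gamma_x$. This point satisfies the required estimate, and $|x'-x|=o(r)$. It remains to show that $x'\in h(S)$.

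\emph{Step 2. If $h(S_i)$ meets $C_x$, then it contains $\Gamma_x$.} Restrict $h$ to $Z\cap D$, where $D$ is a small closed ball, and put $H_i=h(S_i\cap D)$. These sets are pairwise disjoint. For $x$ near $0$ the cylinder $C_x$ misses the compact set $h(Z\cap\di D)$, which does not contain $0$.

The set $H_i\cap C_x$ lies in $\Gamma_x$. It is open in $\Gamma_x$ by invariance of domain. It is closed in $\Gamma_x$, because $h((S_i\cup Z_1)\cap D)$ is compact and $h(Z_1)\subseteq Z_1$. So $H_i\cap C_x$ is empty or equals $\Gamma_x$.

\emph{Step 3. Counting.} Put $A_i=\{x\in S\mid\Gamma_x\subseteq H_i\}$. These $m$ sets are pairwise disjoint. Suppose $x,y\in S$ are near $0$ and $|x-y|<r(x)/10$. Then $x'\in C_y$ and $y'\in C_x$. By Step 2, $x\in A_i$ if and only if $y\in A_i$. Thus each $A_i$ is open and closed in $S$, near $0$.

Each $A_i$ accumulates at $0$. Indeed, take $y\in H_i$ close to $0$. Then $|\Phi(y)|=|\Phi(y)-\Phi'(y)|=O(\rho(y)^{\nu_*})$. By (F2) there is $x\in Z$ with $|x-y|=O(\rho(y)^{a+2})$. Therefore $\rho(x)=(1+o(1))\rho(y)>0$, so $x\in S$ and $y\in C_x$. By Step 2, $x\in A_i$.

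Hence each $A_i$ contains the germ of some $S_j$. There are $m$ disjoint sets $A_i$ and only $m$ sets $S_j$. So the $A_i$ cover the germ of $S$, and $x'\in h(S)$ for all $x\in S$ near $0$.
\end{proof}

\subsection{The set of jets along the stratum}
Fix an open ball $B\ni0$ such that $f$ is holomorphic near $\overline B$, and (a), (b) hold on $S\cap B$. The set
\[
\cS=\cG_k\cdot j^kf(S\cap B)\subseteq V_k
\]
is definable. For $x\in S\cap B$ let $\kappa(x)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{Eq.Kappa}
\dist\big(z-j^kf(x),\,T^k_x\big)\le\kappa(x)\,|z-j^kf(x)|^2\qquad\text{for all }z\in\cS.
\end{equation}
The function $\kappa$ is definable. It can be infinite, since different sheets of $\cS$ may cross.

\begin{Lemma}\label{Lem.Kappa}
The set $\{\kappa=\infty\}$ is nowhere dense in $S\cap B$.
\end{Lemma}
\begin{proof}
The set $\cS$ is the image of $\Psi:\cG_k\times(S\cap B)\to V_k$, $(\gamma,x)\mapsto\gamma\cdot j^kf(x)$. The image $E_x$ of $d\Psi(1,x)$ is spanned by the tangent space to the orbit of $j^kf(x)$ and the vectors $j^k(\di_vf)(x)$, $v\in\tau_x$. Allowing all $v\in\C^n$ gives $T^k_x$.

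The differential of $P$ at $j^kf(x)$ vanishes on $E_x$, and it sends $j^k(\di_vf)(x)$ to $d\Phi(x)v$. By (a), $E_x$ has codimension $n-d$ in $T^k_x$. By (b) and equivariance, $\Psi$ has constant rank, say $s$. Hence $\cS$ has real dimension $2s$.

Let $\cS^0$ be the set of points near which $\cS$ is a $C^2$ submanifold of real dimension $2s$. This set is $\cG_k$-invariant. By cell decomposition, $\cS\smin\cS^0$ lies in a definable set of dimension less than $2s$. If $j^kf$ mapped a non-empty open set $U\subseteq S\cap B$ into $\cS\smin\cS^0$, then $\cS\smin\cS^0$ would contain $\Psi(\cG_k\times U)$, which has dimension $2s$. So $j^kf(x)\in\cS^0$ for a dense set of points $x$.

For such $x$, the tangent space of $\cS$ at $j^kf(x)$ contains $E_x$ and has the same dimension. Hence it equals $E_x\subseteq T^k_x$. This gives \eqref{Eq.Kappa} with a finite constant for $z$ within some distance $\epsilon$ of $j^kf(x)$. For the remaining $z$ the constant $1/\epsilon$ works. Thus the definable set $\{\kappa=\infty\}$ has empty interior, so it is nowhere dense.
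\end{proof}

\subsection{From estimates to divisibility}
\begin{Lemma}\label{Lem.Division}
There is an integer $b$ with the following property. Let $w\in F$ and $\mu\ge b$, and suppose
\[
\dist\big(j^kw(x),T^k_x\big)=O\big((1+\kappa(x))\rho(x)^\mu\big)\qquad\text{on }S.
\]
Then $w=w_1+w_2$, where $w_2\in I^{\mu-b}F$ and $j^kw_1(x)\in T^k_x$ on a dense subset of $S$.
\end{Lemma}
\begin{proof}
\emph{Step 1. Scalar functions.} Let $W$ be one of the $W_i$. We claim that there is $c'$, independent of $\phi$ and of $\mu\ge c'$, such that
\begin{equation}\label{Eq.Scalar}
\phi\in\cO_W,\quad|\phi|=O((1+\kappa)\rho^\mu)\ \text{ on }W\cap S\quad\Longrightarrow\quad\phi\in I^{\mu-c'}\cO_W.
\end{equation}
Take $\pi:\widetilde W\to W$ as in (F4). Cover the compact set $\pi^{-1}(0)$ by finitely many relatively compact polydiscs, in each of which $I$ is generated by a monomial. Put $\kappa=\infty$ on $W\cap Z_1$. By Lemma \ref{Lem.Kappa}, in each polydisc $\kappa\circ\pi$ is infinite only on a nowhere dense definable set.

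Let $t$ be a coordinate that appears in the monomial, with exponent $p\ge1$, and let $z$ be the other coordinates. Consider the rays $r\mapsto(z,t=re^{i\theta})$. For $(z,\theta)$ outside a nowhere dense set, $\kappa\circ\pi$ is finite on the ray for all small $r>0$. By (F5) it is then at most $r^{-c''}$ for small $r$. The integer $c''\geq0$ can be taken the same for all such rays, coordinates and polydiscs.

Near $\pi^{-1}(0)$ the estimate for $\phi$ gives $|\phi\circ\pi|=O(r^{p\mu-c''})$ along these rays. So $\phi\circ\pi$ vanishes along $\{t=0\}$ to order at least $p\mu-c''\ge p(\mu-c'')$. Thus, near each point of $\pi^{-1}(0)$, the function $\phi\circ\pi$ is divisible by the $(\mu-c'')$-th power of the monomial. As $\pi$ is proper, $|\phi|=O(\rho^{\mu-c''})$ on $W$. Now (F3) gives \eqref{Eq.Scalar}.

\emph{Step 2. A filtration of $F$.} Let $0\le j\le k$. The space $T^j_x$ is the column span of a holomorphic matrix. For each $i$, take a basis of the left kernel of this matrix over the fraction field of $\cO_{W_i}$, and clear the denominators. We obtain holomorphic covectors $\theta(x)$ on $W_i$ that annihilate $T^j_x$ for all $x\in W_i$, and span its annihilator for generic $x$. Collect them into one map
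\[
D_j:F\to\bigoplus_i\cO_{W_i}^{\,n_{ij}},\qquad w\mapsto\big(\theta(j^jw)\big)_\theta .
\]
Put $F_0=F$ and $F_{j+1}=\ker D_j$. Then $F_{j+1}$ consists of those $w$ for which $j^jw(x)\in T^j_x$ on a dense subset of $S$, or equivalently on a dense open subset. So $F_0\supseteq F_1\supseteq\cdots\supseteq F_{k+1}$ are $\cO$-submodules.

The map $D_j$ is $\cO$-linear on $F_j$. Indeed, let $w\in F_j$ and $\alpha\in\cO$. At a generic $x\in S$ the germ of $w$ lies in $T_x+\cm_x^jF_x$, where $F_x=V\otimes\cO_{\C^n,x}$. Hence $(\alpha-\alpha(x))w\in T_x+\cm_x^{j+1}F_x$, and $D_j(\alpha w)(x)=\alpha(x)D_j(w)(x)$.

\emph{Step 3. Induction.} We show that $w\in F_j+I^{\mu-b_j}F$, with $b_j$ independent of $w$ and $\mu$. For $j=0$ take $b_0=0$. Suppose $w=w'+w''$ with $w'\in F_j$ and $w''\in I^{\mu-b_j}F$, where $j\le k$. The projection $V_k\to V_j$ maps $T^k_x$ onto $T^j_x$. Therefore
\[
|D_jw'|=O\big((1+\kappa)\rho^{\mu-b_j-k}\big)\qquad\text{on }S.
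\]
By \eqref{Eq.Scalar} the entries of $D_jw'$ lie in $I^{\mu-b_j-k-c'}\cO_{W_i}$. Apply Artin--Rees to the submodule $D_j(F_j)$. It gives $D_jw'\in I^{\mu-b_{j+1}}D_j(F_j)$ for a suitable $b_{j+1}\ge b_j$. By linearity $w'\in F_{j+1}+I^{\mu-b_{j+1}}F$. Finally take $b=b_{k+1}$.
\end{proof}

\section{Proofs, examples and corollaries}\label{Sec.Proofs}

\subsection{The actions with coordinate changes}
We make $g$ agree with $f$, to high order, along larger and larger canonical sets.

\begin{Proposition}\label{Prop.Induction}
Let $Z\subseteq\Sing(f)$ be canonical and let $k\ge1$. There is $N$ such that every germ $N$-matched to $f$ is equivalent to an element of $f+I_Z^{k+1}F$.
\end{Proposition}
\begin{proof}
We use Noetherian induction on the germ $Z$, for all $k$ at once. If $Z=\{0\}$, take $N=k$ and lift an element of $\cG_k$.

Let $Z\ne\{0\}$. We may increase $k$, so Lemma \ref{Lem.Stratum} applies. We keep the notation of \S\ref{Sec.Background} and put
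\[
I=I_{Z_1},\qquad J=I_Z^{k+1},\qquad Q=F/(T+JF).
\]
Let $\Theta_g$ be the pullback, by $j^{k+1}g$, of a fixed set of equations of $\cZ_1$. The ideal $(\Theta_f)$ contains a power of $I$. Choose $\nu_0$ so large that
\begin{enumerate}[i.]
\item $\nu_0\ge c+2$, where $c$ is as in \eqref{Eq.AR};
\item $\nu_0\ge\nu_*+k$ and $\nu_0\ge2k+2a+b+1$, with $a,\nu_*,b$ as in Lemmas \ref{Lem.Persistence} and \ref{Lem.Division};
\item $I^{\nu_0-k-1}\subseteq\cm\cdot(\Theta_f)$;
\item no non-zero element of $I^{\nu_0}Q$ is annihilated by a power of $I$.
\end{enumerate}
The last condition can be met by Artin--Rees. All these choices are independent of $g$.

Let $\cC$ be the set of germs that are $(k+1)$-matched to $f$. We verify \eqref{Eq.Step}. So let $g\in\cC$, with the map $h$, let $\nu\ge\nu_0+c$, and suppose
\[
g-f\in I^{\nu_0}F,\qquad g-f=w+w^\circ,\quad w\in I^\nu F,\quad w^\circ\in JF.
\]
Note that $j^kw^\circ$ vanishes on $Z$.

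\emph{Step 1. A nearby point whose jet lies in $\cS$.} By iii and Nakayama's lemma, $(\Theta_g)=(\Theta_f)$. Thus $g$ and $f$ define the same set $Z_1$. The sets $\cZ$ and $\cZ_1$ are invariant, $h(0)=0$, and $h$ is injective. Therefore
\[
h(Z_1)\subseteq Z_1,\qquad h(S)\subseteq\{\Phi_g=0\}\smin Z_1.
\]
By ii we have $\Phi_g\equiv\Phi_f\bmod I^{\nu_*}$, so Lemma \ref{Lem.Persistence} applies with $\Phi'=\Phi_g$.

For $x\in S$ we have $j^kg(x)-j^kf(x)=j^kw(x)=O(\rho^{\nu-k})$. Hence $|\Phi_g(x)|=O(\rho^{\nu-k})$. So for each $x\in S$ near $0$ there is a point
\[
x'=x+v\in h(S\cap B),\qquad|v|=O(\rho(x)^{\nu-k-a}).
\]
By the definition of matching, the jet $z=j^kg(x')$ lies in $\cS$.

\emph{Step 2. The jets of $w$ are almost tangent.} Taylor's formula gives
\[
z=j^kg(x)+j^k(\di_vg)(x)+O(|v|^2).
\]
As $g-f\in I^{\nu_0}F$, we get
\[
z-j^kf(x)=j^kw(x)+j^k(\di_vf)(x)+O\big(|v|\rho^{\nu_0-k-1}+|v|^2\big).
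\]
In particular $|z-j^kf(x)|=O(\rho^{\nu-k-a})$. The vector $j^k(\di_vf)(x)$ lies in $T^k_x$. Together with \eqref{Eq.Kappa} this gives
\[
\dist\big(j^kw(x),T^k_x\big)=O\big((1+\kappa(x))\rho(x)^{\mu}\big),\qquad\mu=\nu+\nu_0-2k-2a.
\]

\emph{Step 3. Conclusion.} By ii we have $\mu-b\ge\nu+1$. Lemma \ref{Lem.Division} gives $w=w_1+w_2$, with $w_2\in I^{\nu+1}F$ and $j^kw_1(x)\in T^k_x$ on a dense subset of $S$. By Lemma \ref{Lem.Stratum}(c), the class of $w_1$ in $Q$ is annihilated by a power of $I$. But $w_1=w-w_2\in I^\nu F$, so this class is zero by iv. Thus $g-f\in T+JF+I^{\nu+1}F$, which is \eqref{Eq.Step}.

The germ $Z_1\subsetneq Z$ is canonical. By the induction hypothesis there is $N\ge k+1$ such that every germ $N$-matched to $f$ is equivalent to some $g\in f+I^{\nu_0+c}F$. This $g$ lies in $\cC$. By Lemma \ref{Lem.Iteration} it is equivalent to an element of $f+JF$.
\end{proof}

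\begin{proof}[Proof of Theorem \ref{Thm.Main}]
Put $I=I_{\Sing(f)}$ and $J=0$. A power of $I$ annihilates $T^1(f)$, so \eqref{Eq.Step} holds with $\cC=F$ for all large $\nu_0$. By Lemma \ref{Lem.Iteration}, every element of $f+I^{\nu_0+c}F$ is equivalent to $f$. Now apply Proposition \ref{Prop.Induction} to $Z=\Sing(f)$ and $k=\nu_0+c$.
\end{proof}

\begin{Example}\label{Ex.h}
Consider the contact equivalence, $f=x^2y^2$ and $g=x^2(y^2+x^N)$, with $N\ge2$. These germs have the same $N$-jet at $0$. The set $\Sing(f)$ consists of both axes, and $\Sing(g)$ of one axis, so $f\not\sim g$. At all the non-zero points of these sets both germs are equivalent to $x^2$. Thus the condition on jets is satisfied by a continuous map that folds the two axes onto one. It is also satisfied by a discontinuous injection.
\end{Example}

\begin{Example}\label{Ex.Whitney}
Following \cite{Whitney}, consider the surfaces
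\[
X_\lambda=\big\{xy(x+y)(x-(\alpha+t)y)(x-\lambda(t)y)=0\big\}\subset(\C^3,0),\qquad\lambda(0)=\beta.
\]
Here $\alpha,\beta$ are fixed generic constants, so that the five lines at $t=0$ have no projective symmetry. All the $X_\lambda$ are homeomorphic. An isomorphism preserves the $t$-axis and the cross-ratios of the five lines along it, so $X_\lambda\cong X_{\lambda'}$ forces $\lambda=\lambda'$. Hence no finite jet at $0$ determines $X_\lambda$, even within its topological type. The $5$-jets along the $t$-axis do record $\lambda$.
\end{Example}

\subsection{Germs of complex spaces and of functions}
\begin{proof}[Proof of Theorem \ref{Thm.Spaces}]
The only difficulty is that $Y$ may a priori need more equations than $X$. Let $X\subseteq(\C^n,0)$ be a minimal embedding, with ideal $(f_1,\dots,f_p)$. Put $q=p+n+1$ and $f=(f_1,\dots,f_p,0,\dots,0)\in\cO^q$. Let $N\ge1$ be given by Theorem \ref{Thm.Main} for the action of $GL_q$. Note that $\Sing(f)\subseteq X$.

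The germ $Y$ has the same embedding dimension, so it is defined in $(\C^n,0)$ by some ideal $\mathfrak b=(g_1,\dots,g_s)$. Let $\mathfrak b_y$ be the image of this ideal in $\cO_{\C^n,y}/\cm_y^{N+1}$. For $y=h(x)$, the given isomorphism lifts to an isomorphism $\cO_{\C^n,y}\cong\cO_{\C^n,x}$. It takes $\mathfrak b_y$ to the ideal generated by the $N$-jets of $f_1,\dots,f_p$. In particular $\dim\mathfrak b_y/\cm_y\mathfrak b_y\le p$.

Consider tuples $g'$ of $p+n$ linear combinations of the $g_i$, with constant coefficients. Fix $y$ with $\dim\mathfrak b_y/\cm_y\mathfrak b_y\le p$. The tuples that fail to generate $\mathfrak b_y$ form a set of complex codimension at least $n+1$. The set of such bad pairs $(y,g')$, with $y$ in a small ball, is definable. By a dimension count, some tuple $g'$ is bad for no $y$. We fix this tuple.

Let $w\in\mathfrak b$ be arbitrary. The $q$-tuple $(g',w)$ generates $\mathfrak b_{h(x)}$ for all $x\in X$ near $0$. By (F6) it is $N$-matched to $f$. Therefore $\cO/(g',w)\cong\cO_{X,0}$, and this includes the case $w=0$. By (F6) the surjection $\cO/(g')\to\cO/(g',w)$ is bijective, so $w\in(g')$. Hence $\mathfrak b=(g')$ and $Y\cong X$.
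\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.Analytic}]
{\bf 1.} Along a punctured branch of the critical locus, the transversal slices form a $\mu$-constant family of simple singularities, with critical value $0$. Such a family is trivial. So at each point of the punctured branch the germ of $f$ is right equivalent to the corresponding normal form in $n-1$ variables. The same holds for $g$. Pair the branches of $f$ with branches of $g$ of the same type, and identify them by their normalizations. This gives the map $h$, and Theorem \ref{Thm.Main} applies.

{\bf 2.} Let $GL_m$ act on $Mat_{m\times m}(\C)\oplus\C^n$, by conjugation on the first summand and trivially on the second. Apply Theorem \ref{Thm.Main} to $f(x)=(A(x),x)$ and $g(x)=(B(x),x)$, with $h$ the inclusion. In the resulting equivalence the second component forces $\varphi$ to be the identity.
\end{proof}

\subsection{The $R$-linear actions}
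Here the estimates of \S\ref{Sec.Background} are replaced by the smoothness of orbits of algebraic groups.

\begin{proof}[Proof of Theorem \ref{Thm.Linear}]
\emph{Step 1. Reduction to a complete ring.} The formation of $T^1(A)$ commutes with completion. Every associated prime of $T^1(A)\otimes\widehat R$ lies over an associated prime of $T^1(A)$. So the hypotheses pass to $\widehat R$.

An equivalence over $\widehat R$ gives one over $R$. For an excellent Henselian ring this is (F1). For $G_{lr}$ and the conjugation the equations $UA=A'U'$ and $UA=A'U$ are linear. By flatness their solutions over $R$ are dense among the solutions over $\widehat R$, and invertibility is tested modulo $\cm$. So we assume that $R$ is complete, and write $F=V(R)$.

For $\cp\in\Ass T^1(A)$ let $Q_\cp\subseteq F$ be the preimage of $T_\cp+\cp^{N_0}F_\cp$. By primary decomposition we can fix $N_0$ so that $T=\bigcap Q_\cp$. Let $\cC$ be the set of all $A'$ that satisfy hypothesis ii with exponent $N_0$. It is a union of $G(R)$-orbits.

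\emph{Step 2. One associated prime.} Let $\cp\in\Ass T^1(A)$. We claim that there is a constant $c_\cp$ such that, for large $\nu$,
\begin{equation}\label{Eq.OnePrime}
A'\in\cC,\quad w=A'-A\in\cm^\nu F\quad\Longrightarrow\quad w\in Q_\cp+\cm^{2\nu-c_\cp}F.
\end{equation}
For $\cp=\cm$ this is clear, so let $\cp\ne\cm$. Put $B=R_\cp/\cp^{N_0}R_\cp$, and let $R'\subseteq B$ be the image of $R$.

Choose a coefficient field $k'$ of $R'$. It is infinite, so $\cm R'$ has a reduction generated by a system of parameters $t=(t_1,\dots,t_d)$. Thus $\cm^\nu R'\subseteq(t)^{\nu-c'}R'$ for some $c'$ and all $\nu\ge c'$. The ring $R'$ is finite over $D=k'[[t]]$, and its only associated prime is $\cp R'$. Hence $R'$ is torsion-free over $D$, and $R'\otimes_DK=B$ for the fraction field $K$ of $D$.

The Weil restriction $H$ of $G_B$ from $B$ to $K$ is an algebraic group over $K$, acting on the $K$-vector space $V(B)$. As the characteristic is zero, the orbit of $A$ is a smooth locally closed subvariety with tangent space $T_B=(\cg\otimes B)\cdot A$. Choose polynomials $P=(P_1,\dots,P_s)$ on $V(B)$ that vanish on this orbit, such that the differential $L$ of $P$ at $A$ has kernel $T_B$. Choose a $K$-basis of $V(B)$ whose $D$-span contains $V(R')$. After clearing denominators,
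\[
P(A+w)=L(w)+(\text{terms of degree}\ge2),
\]
with all coefficients in $D$.

Every finite \'etale extension of $B$ admits a $B$-algebra map to $B\otimes_K\overline K$. So each $A'\in\cC$ lies in $H(\overline K)\cdot A$, and $P(A')=0$. The coordinates of $w$ lie in $(t)^{\nu-c'}$, hence $L(w)\in(t)^{2\nu-2c'}D^s$. Artin--Rees for the $D$-submodule $L(V(R'))\subseteq D^s$ gives $L(w)\in(t)^{2\nu-c_\cp}L(V(R'))$. The preimage of $\ker L$ in $F$ is $Q_\cp$. This proves \eqref{Eq.OnePrime}.

\emph{Step 3. Conclusion.} Apply Artin--Rees to the embedding $T^1(A)\subseteq\bigoplus F/Q_\cp$. With \eqref{Eq.OnePrime} it gives $w\in T+\cm^{2\nu-c''}F$ for a constant $c''$. So \eqref{Eq.Step} holds with $I=\cm$, $J=0$ and $\nu_0$ large.

Take $N\ge\max(N_0,\nu_0+c)$. The map $G(R)\to G(R/\cm^N)$ is surjective, because $G$ is smooth and $R$ is complete. So by hypothesis i we may assume $A'\equiv A\bmod\cm^N$. Lemma \ref{Lem.Iteration} finishes the proof.
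\end{proof}

\subsection{Modules and admissible deformations}
\begin{proof}[Proof of Corollary \ref{Cor.Modules}]
Let $A$ be a minimal presentation matrix of $M$, of size $m\times n$. Append a zero column, and apply Theorem \ref{Thm.Linear} to $(A|0)$ and the group $G_{lr}$. We have
\[
T^1(A|0)=T^1(A)\oplus M,\qquad T^1(A)=\coker\big(\Hom(R^m,M)\to\Hom(R^n,M)\big).
\]
The module $T^1(A)$ contains $\Ext^1(M,M)$, and the quotient embeds into a finite power of $M$. So all the associated primes of $T^1(A|0)$ are among the primes listed in the corollary.

As $M'/\cm M'\cong M/\cm M$, we can write $M'=R^m/L$. Let $B=R_\cp/\cp^NR_\cp$, for $\cp$ in the list. By (F6), an automorphism of $B^m$ takes the submodule generated by $L$ to the column span of $A$. In particular this submodule has $n$ generators.

Let the $n$ columns of $A'$ be generic $\Q$-linear combinations of the generators of $L$. They generate this submodule for all the finitely many $\cp$ at once. By (F6), for every $w\in L$ the matrix $(A'|w)$ is equivalent to $(A|0)$ over each $B$. So $\coker(A'|w)\cong M$, including the case $w=0$. By (F6) again, $w$ lies in the column span of $A'$. Thus $M'=\coker(A')\cong M$.
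\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.Admissible}]
Part 1 is immediate from Theorem \ref{Thm.Linear}.

{\bf 2.} For $\cp\ne\cm$ the ring $R_\cp$ is a field or a discrete valuation ring. Over it, the determinantal ideals fix the Smith normal form of a matrix and the canonical form of a skew-symmetric matrix. They also fix the diagonal form of a symmetric matrix, up to units. These units become squares in a finite \'etale extension. So hypothesis ii of Theorem \ref{Thm.Linear} holds.

{\bf 3.} Let $A$ have size $m$. Consider the $m^2\times m$ matrix with columns $1,A,\dots,A^{m-1}$. The assumption says that its ideal of maximal minors contains a power of $\cm$. By Nakayama's lemma the same is true for all $A'\equiv A\bmod\cm^N$, when $N$ is large. Then, over each $R_\cp$ with $\cp\ne\cm$, both $A$ and $A'$ are conjugate to the companion matrix of their characteristic polynomial. Now use part 1.
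\end{proof}

\begin{Example}\label{Ex.Dim3}
Let $R=\C[[x,y,z]]$ and, for $\lambda\in R$, let
\[
A_\lambda=\begin{pmatrix}x^2&y^2+\lambda xy&0&0\\0&0&x&y\end{pmatrix}.
\]
The determinantal ideals are $(x,y)$ and $(x,y)^3$, for every $\lambda$. The annihilator of $\coker(A_\lambda)$ is $(x^2,y^2+\lambda xy)$. So $A_{z^N}$ is not $G_{lr}$-equivalent to $A_0$, for any $N$. The determinantal ideals miss the difference between these matrices, while a finite jet at the prime $(x,y)$ detects it.
\end{Example}

\end{document}
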